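# Local cohomology and regularity of FI_d-modules over noetherian rings

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be a commutative noetherian ring and let $E=k^d$, with $d\ge1$. Let $A$ be the twisted commutative algebra freely generated by $E$ in degree one, so that $A(S)=E^{\otimes S}$ for a finite set $S$. Its modules are the $\mathrm{FI}_d$-modules over $k$. For $k=\mathbf C$, Schur–Weyl duality identifies them with the polynomial $\mathrm{GL}_\infty$-equivariant modules over $\mathrm{Sym}(E\otimes\mathbf C^\infty)$.

Let $\mathfrak a_r\subset A$ be the determinantal ideal generated by $\bigwedge^{r+1}E\subset E^{\otimes(r+1)}$. For an ideal $\mathfrak a$, let $\Gamma_{\mathfrak a}(M)$ consist of the elements of $M$ killed by a power of $\mathfrak a$. Put $\Gamma_r=\Gamma_{\mathfrak a_r}$. Let $\mathrm{Sat}_r$ be the corresponding saturation functor, that is, Serre localization followed by its right adjoint. These functors are called $\Gamma_{\le r}$ and $\Sigma_{>r}$ in [SS1]. Note that $\Gamma_{-1}=0$ and $\mathrm{Sat}_{-1}=\mathrm{id}$.

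For a module or complex $M$, let $t_i(M)$ be the top degree of $\mathrm{Tor}_i(M)=H_i(k\otimes^{L}_AM)$. Put $\operatorname{reg}M=\sup_{i\in\mathbf Z}(t_i(M)-i)$.

### Previous results

- For $k=\mathbf C$, the main theorem of Sam and Snowden [SS1, Theorem 6.10] says that if $M$ is finitely generated, then $R^i\Gamma_r(M)$ and $R^i\mathrm{Sat}_r(M)$ are finitely generated and vanish for $i\gg0$. They deduce that $\operatorname{reg}M<\infty$. They also suggest that, up to radical, only determinantal ideals have this finiteness property.
- In characteristic zero, they later bounded $\operatorname{reg}M$ by an unspecified function of $t_0,\dots,t_{1+\lfloor d^2/4\rfloor}$ [SS2, Theorem 1.1].
- For $d=1$ and general $k$, finiteness of local cohomology is due to Li and Ramos [LR], building on Nagpal [N]. Church and Ellenberg [CE] bounded regularity linearly in $t_0$ and $t_1$.

In [SS2, §1.3], Sam and Snowden ask, among other things:

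1. whether their theorem extends to positive characteristic, where even finiteness of regularity was unknown;
2. for an explicit bound;
3. whether $1+\lfloor d^2/4\rfloor$ is optimal;
4. whether the regularity of each $R^i\Gamma_r(M)$ can be bounded.

I know of no later progress on these questions for $d\ge2$. The inductive method of Gan and Li does not apply for $d\ge2$, as they point out in [GL]. Ganapathy [G] treats $\mathrm{GL}$-equivariant modules in characteristic $p$ for $d=1$. That is a different category, in which regularity can be infinite.

### New results

We extend the finiteness theorem to every noetherian ring, make it effective, prove its converse, and answer all four questions.

**Theorem A.** Let $k$ be any commutative noetherian ring and $M$ a finitely generated $A$-module. For every $r$, the modules $R^i\Gamma_r(M)$ and $R^i\mathrm{Sat}_r(M)$ are finitely generated and vanish for $i\gg0$. Moreover $\operatorname{reg}M<\infty$.

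**Theorem B.** With $k$ and $M$ as above, let $0\le c\le d$ and put
$$t=\max(0,t_0(M),\dots,t_c(M)),\qquad \beta=\big((2d+2)(t+d+1)\big)^{2^c}.$$
Then $\operatorname{reg}R\mathrm{Sat}_{d-1-c}(M)\le\beta$, and $R^i\Gamma_{d-1-c}(M)=0$ for $i>\beta+1$. In particular, taking $c=d$, the regularity of $M$ is bounded explicitly in terms of $d$ and $t_0,\dots,t_d$, independently of $k$.

**Theorem C.** If $k$ is a $\mathbf Q$-algebra, then every $A$-module $M$ satisfies
$$\operatorname{reg}M\le t_0(M)+d\cdot\max_{0\le i\le d}t_i(M).$$

**Theorem D.** Let $k$ be a field.

1. Let $\mathfrak a$ be a proper ideal. Then $R^1\Gamma_{\mathfrak a}$ preserves finite generation if and only if $\mathfrak a_r^n\subset\mathfrak a\subset\mathfrak a_r$ for some $r$ and $n$.
2. Regularity is not bounded by any function of $t_0,\dots,t_{d-1}$.
3. For $d\ge2$, there are finitely generated modules $Z$ with $\operatorname{reg}Z\le d$ and $\operatorname{reg}R^d\Gamma_1(Z)$ arbitrarily large.

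Thus the optimal replacement for $1+\lfloor d^2/4\rfloor$ is exactly $d$, in every characteristic. Theorems B, C and D are new even over $\mathbf C$. I do not claim that the size of $\beta$ is optimal.

The use of Grassmannians, and the generators in §4, follow [SS1]. Shift and derivative functors come from [CEFN, CE, N] and, for $\mathrm{FI}_d$, from [GL]. Lemma 6.2 is modelled on the technique of [GLP] for bounding regularity with inexact complexes.

## 2. Preliminaries

We work over a separated noetherian scheme $Y$. A *sequence* $V$ is a functor from finite sets and bijections to quasi-coherent sheaves on $Y$. Write $V(n)=V([n])$ and $\deg V=\sup\{n:V(n)\ne0\}$. Call $V$ *finite* if it is coherent and of finite degree. The tensor product is
$$(V\otimes W)(S)=\bigoplus_{S=S'\sqcup S''}V(S')\otimes W(S'').$$

For a vector bundle $F$, let $A_F$ be the algebra $S\mapsto F^{\otimes S}$. A module is finitely generated if it is a quotient of $A_F\otimes V$ with $V$ finite. Such modules are noetherian, by [SS3, §7.1] applied on a finite affine cover.

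Over $k$, a *free* module is a direct sum of the projective modules $A\langle n\rangle=A\otimes k[\mathfrak S_n]$, with $k[\mathfrak S_n]$ in degree $n$.

We write $H_i=H^{-i}$, so that $\operatorname{reg}(C[1])=\operatorname{reg}C-1$. An object of a derived category is *built from* given objects if it is obtained from them by finitely many extensions and direct summands, **without shifts**. These operations preserve upper bounds on regularity.

**Koszul complexes.** Let $G\subset F$ be a subbundle and $M$ an $A_F$-module. The Koszul complex $K_G(M)$ has $i$-th term $M\otimes(G^{\otimes i}\otimes\mathrm{sgn})$, with the second factor in degree $i$. On a set $S$, it is the total complex of the cube $T\mapsto G^{\otimes T}\otimes M(S\setminus T)$. For a quotient bundle $F'$ of $F$, we have
$$K_G(A_{F'}\otimes V)(S)=\bigoplus_{S=S'\sqcup S''}(G\to F')^{\otimes S'}\otimes V(S''),\tag{1}$$
with $G$ in homological degree one. Taking $F'=F$ shows that $K_G(A_F\otimes V)$ resolves $A_{F/G}\otimes V$. Since $K_G$ is exact, it computes $A_{F/G}\otimes^L_{A_F}-$. In particular, $K_E$ computes $\mathrm{Tor}$.

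**Lemma 2.1.** Let $C$ be a complex of $A$-modules with $H_j(C)=0$ for $j<-h$. If $H_{-h}(C)\neq0$, then $h\le\operatorname{reg}C$. Moreover, $C$ has a free resolution $P$ with $P_j=0$ for $j<-h$ and with $P_j$ generated in degrees at most $\max_{i\le j}t_i(C)$. If the homology of $C$ is finitely generated, the $P_j$ can be taken finitely generated.

*Proof.* If a complex $C'$ has no homology below $j$, then $\mathrm{Tor}_j(C')=\mathrm{Tor}_0(H_jC')$. By Nakayama's lemma, $H_jC'$ is generated in degrees at most $t_j(C')$, and it vanishes if $\mathrm{Tor}_j(C')$ does. This gives the first claim. Applying it successively to the cones of $P_{<j}\to C$ constructs $P$. ∎

**Shifts.** For a finite set $U$, put $(\Sigma^UM)(S)=M(S\sqcup U)$. Write $\Sigma^n=\Sigma^{[n]}$ and $\Sigma=\Sigma^1$. These are exact functors on modules. Multiplication by $a\in A_F(U)$ is a natural module map $M\to\Sigma^UM$. As modules,
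$$\Sigma^U(A_F\otimes V)=A_F\otimes\bigoplus_{U'\subset U}F^{\otimes(U\setminus U')}\otimes\Sigma^{U'}V.\tag{2}$$
Hence shifts preserve free and projective modules and do not increase the degrees of generators.

**Minors.** Let $x_1,\dots,x_d$ be the basis of $E$. For $I\subset[d]$, let $E_I$ be the span of the $x_i$ with $i\in I$. Let $\delta_I\in E^{\otimes|I|}$ be the alternating sum of their tensor products in all orders, with $\delta_\emptyset=1$.

Say that $M$ has *rank $\le r$* if $\Gamma_rM=M$. By the pigeonhole principle, this holds exactly when each element is killed by a power of each $\delta_I$ with $|I|=r+1$.

Let $\mathcal D_r$ be the category of complexes with bounded, finitely generated cohomology of rank $\le r$. Thus $\mathcal D_{-1}=0$ and $\mathcal D_d=D^b_{\rm fg}(A)$.

## 3. Modules of full rank

Let $G\subset F$ be a subbundle of rank $r$, with local basis $g_1,\dots,g_r$ and alternating tensor $\delta\in G^{\otimes r}$. An $A_F$-module is *$G$-torsion* if, locally, each section is killed by a power of $\delta$. These modules form a Serre subcategory closed under shifts. Define
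$$\Delta_GM=\operatorname{coker}(G\otimes M\to\Sigma M).$$
Let $\sigma_G(M)$ be the least $b\ge-1$ such that $\Delta_G^{b+1}M$ is $G$-torsion, or $\infty$ if there is none.

We use the following form of Cramer's rule. For $z\in M(S\sqcup\{*\})$ and $1\le j\le r$, put
$$c_j(z)=\sum_{a=1}^r(-1)^{a+j}\,\delta_{j,a}\cdot z_a\in M(S\sqcup[r]).$$
Here $z_a$ is $z$ with $*$ renamed $a$, and $\delta_{j,a}$ is the alternating tensor of $(g_i)_{i\ne j}$ placed on $[r]\setminus\{a\}$. The operator $c_j$ preserves submodules. For $m\in M(S)$, Laplace expansion gives
$$c_j(g_j\cdot m)=\delta\cdot m,\qquad c_j(g_i\cdot m)=0\quad(i\ne j).\tag{3}$$

**Lemma 3.1.**

(a) The modules with $\sigma_G\le b$ form a Serre subcategory closed under shifts.

(b) For a nonzero finite sequence $V$, we have $\sigma_G(M\otimes V)\le\sigma_G(M)+\deg V$.

(c) If $M$ is generated in degrees at most $b$, then $\sigma_F(M)\le b$.

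*Proof.* By (3), $\delta$ kills the kernel of $G\otimes M\to\Sigma M$. Also $\Delta_G$ preserves torsion modules. By the snake lemma, $\Delta_G$ therefore induces an exact endofunctor of the quotient category by torsion modules. Since $\Delta_G$ commutes with shifts, (a) follows.

Part (b) follows from $\Delta_G(M\otimes V)=(\Delta_GM\otimes V)\oplus(M\otimes\Sigma V)$. Part (c) follows from (a), (b) and $\Delta_FA_F=0$. ∎

For the rest of this section take $G=F$, put $B=A_F$, and drop the subscripts.

**Lemma 3.2.** Let $V$ be a finite sequence concentrated in degree $g$, and let $K\subset B\otimes V$ be a submodule. Let $W\subset V$ be the smallest subobject with $K\subset B\otimes W$. Then $\sigma((B\otimes W)/K)\le g-1$.

*Proof.* Project $K(S\sqcup[g])$ to the summand $F^{\otimes S}\otimes V(g)$, and call the image $K'(S)$. Locally, $W(g)$ is spanned by the coefficients $w_\alpha$ of the sections
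$$z=\sum_{\alpha\colon S\to[r]}\Big(\bigotimes_{s\in S}g_{\alpha(s)}\Big)\otimes w_\alpha\in K'(S),$$
as $S$ varies. Moreover
$$\Delta^g\big((B\otimes W)/K\big)=(B\otimes W(g))/K',$$
where $W(g)$ is now placed in degree zero. Apply $c_{\alpha(s)}$ to $z$ at each $s\in S$. By (3), we obtain $\delta^{|S|}w_\alpha\in K'$. So the displayed quotient is torsion. ∎

**Proposition 3.3.** Let $N$ be a finitely generated $B$-module with $\sigma(N)\le g$, where $g\ge0$. There is a finite sequence $W$ concentrated in degree $g$ and a map $N\to B\otimes W$ whose kernel and cokernel have $\sigma\le g-1$.

*Proof. Step 1: lowering the degrees of generators.* Suppose $N$ is generated in degrees at most $m$, with $m>g$. Then $\Delta^mN$ is torsion, so some $\delta^n$ kills the coherent sheaf $(\Delta^mN)(0)$. Multiplication by $\delta^n$ defines a global map
$$\varphi\colon N\to N^\sharp=\Sigma^{rn}N\otimes(\det F)^{-n}$$
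with torsion kernel. Writing $B_+$ for the ideal of positive-degree elements, the definitions give
$$(N^\sharp/B_+N^\sharp)(m)=(\Delta^mN)(rn)\otimes(\det F)^{-n}.$$
The image here of $x\in N(m)$ is $\delta^n$ times the class of $x$ in $(\Delta^mN)(0)$, so it is zero.

Thus $\varphi(N)$ lies in the submodule of $N^\sharp$ generated in degrees less than $m$. This submodule is finitely generated and has $\sigma\le g$. Repeating, we obtain a map $N\to N_1$ with torsion kernel, where $N_1$ is finitely generated in degrees at most $g$.

*Step 2.* Let $N_2\subset N_1$ be generated by the elements of degree less than $g$. Then $\sigma(N_2)\le g-1$, and $N_1/N_2=(B\otimes V)/K$ with $V$ concentrated in degree $g$. Lemma 3.2 gives a quotient $V'$ of $V$ and a map $N_1\to B\otimes V'$ whose kernel has $\sigma\le g-1$.

The kernel of the composite $N\to B\otimes V'$ then also has $\sigma\le g-1$. Apply Lemma 3.2 to its image. ∎

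A module mapping to $B\otimes W$ is built from the kernel, from $B\otimes W$, and from the cokernel shifted by $[-1]$. Induction on $g$ gives the following.

**Corollary 3.4.** A finitely generated $B$-module with $\sigma\le g$ is built from shifts of finitely generated torsion modules and from objects $(B\otimes W)[-j]$, with $W$ finite, $j\ge0$ and $\deg W+j\le g$.

## 4. Grassmannians

Let $\pi\colon Y_r\to\operatorname{Spec}k$ be the Grassmannian of rank $r$ quotients of $E$. It has relative dimension $e_r=r(d-r)$ and tautological sequence
$$0\to\mathcal R\to\pi^*E\to\mathcal Q\to0.$$
It is covered by the affine opens $U_I$, for $|I|=r$, on which $\pi^*E_I\to\mathcal Q$ is an isomorphism. We compute $R\pi_*$ by the Čech complex of this cover. Recall that $R^j\pi_*=0$ for $j>e_r$.

If $N$ is a finitely generated $\pi^*A$-module, then each $R^j\pi_*N$ is finitely generated. Indeed, this holds for $\pi^*A\otimes V$ by the projection formula, and the general case follows by descending induction on $j$.

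We use one classical fact:
$$R\pi_*A_{\mathcal Q}=A/\mathfrak a_r.\tag{4}$$
In degree $n$, this is the weight $(1,\dots,1)$ part of
$$R\pi_*\mathrm{Sym}(\mathcal Q\otimes k^n)=\mathrm{Sym}(E\otimes k^n)/(\text{minors of size }r+1).$$
That identity holds over every ring. It follows from the characteristic-free Cauchy filtration [ABW, §III.1] and Kempf's vanishing theorem over $\mathbf Z$ [Jan, II.4, II.8], which gives $R\pi_*\mathbf S_\lambda\mathcal Q=\mathbf S_\lambda E$ for partitions with at most $r$ rows.

For a finite sequence $V$ on $Y_r$, put
$$G_r(V)=R\pi_*(A_{\mathcal Q}\otimes V)\in\mathcal D_r.$$

**Lemma 4.1.** We have $\operatorname{reg}G_r(V)\le\deg V+e_r$.

*Proof.* The functor $K_E$ commutes with $R\pi_*$. By (1),
$$K_E(G_r(V))(S)\simeq\bigoplus_{S=S'\sqcup S''}R\pi_*\big(\mathcal R^{\otimes S'}\otimes V(S'')\big)[\,|S'|\,].$$
A term $R^j\pi_*$ contributes to $\mathrm{Tor}_i$ with $i=|S'|-j$. Then $|S|-i=|S''|+j\le\deg V+e_r$. ∎

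**Lemma 4.2.** Let $T$ be a finitely generated module killed by $\mathfrak a_r$, and put $N_i=H_i(K_{\mathcal R}(\pi^*T))$. The $N_i$ are finitely generated $A_{\mathcal Q}$-modules, and $T$ is built from the objects $R\pi_*N_i[i]$ with $0\le i\le e_r$.

*Proof.* The first claim follows from §2. Put $C=K_{\mathcal R}(\pi^*T)$. The inclusion of its zeroth term gives a map $T\to R\pi_*C$.

Let $P\to T$ be a free resolution. Then $C\simeq A_{\mathcal Q}\otimes_AP$, and by (4) our map is identified with $P\to P/\mathfrak a_rP$. So $R\pi_*C$ has no positive cohomology, and $T\to H^0(R\pi_*C)$ is an isomorphism.

Let $C\to C'$ be the truncation that keeps $H_0,\dots,H_{e_r}$. Its fibre has homology only in degrees greater than $e_r$, so the pushforward of the fibre has cohomology only in negative degrees. Hence $R\pi_*C\to R\pi_*C'$ is an isomorphism on $H^j$ for $j\ge0$.

The composite $T\to R\pi_*C'\to H^0(R\pi_*C')$ is therefore defined and is an isomorphism. So $T$ is a direct summand of $R\pi_*C'$, which is built from the stated objects. ∎

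If $N$ is a finitely generated $\mathcal Q$-torsion $A_{\mathcal Q}$-module, then a power of each $\delta_I$ with $|I|=r$ kills $N$. Consequently
$$R\pi_*N\in\mathcal D_{r-1}.\tag{5}$$
Write $\sigma_I$ and $\Delta_I$ for $\sigma_{E_I}$ and $\Delta_{E_I}$.

**Proposition 4.3.** A finitely generated module $T$ of rank $\le r$ is built from objects of $\mathcal D_{r-1}$ and objects of the form $G_r(W)[a]$. If $b\ge0$ and $\sigma_I(T)\le b$ for all $|I|=r$, the latter can be chosen with regularity at most $b+e_r$.

*Proof.* Filtering by powers of $\mathfrak a_r$, we may assume that $\mathfrak a_rT=0$. Apply Lemma 4.2. Each $\sigma_{\mathcal Q}(N_i)$ is finite by Lemma 3.1(c), so Corollary 3.4 and (5) give the first claim.

For $A_{\mathcal Q}$-modules on $U_I$, the invariants $\sigma_{\mathcal Q}$ and $\sigma_{\pi^*E_I}$ agree. Since $N_i$ is a subquotient of $\pi^*T$ tensored with a sequence of degree $i$, Lemma 3.1 gives $\sigma_{\mathcal Q}(N_i)\le b+i$. So the objects that occur are $G_r(W)[i-j]$ with $\deg W+j\le b+i$. By Lemma 4.1, each has regularity at most $b+e_r$. ∎

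Induction on $r$ now gives a structure theorem.

**Corollary 4.4.** The category $\mathcal D_r$ is the thick triangulated subcategory generated by the objects $G_s(V)$ with $s\le r$.

## 5. Proof of Theorem A

We have
$$R^i\Gamma_r(M)(n)=\varinjlim_m\mathrm{Ext}^i_A\big(A\langle n\rangle/\mathfrak a_r^mA\langle n\rangle,\,M\big).\tag{6}$$
In particular, by noetherianity, $R^i\Gamma_r$ commutes with filtered colimits.

**Proposition 5.1.**

(a) If $s>r$, then $R\Gamma_r(G_s(V))=0$.

(b) If $T$ has rank $\le r$, then $R\Gamma_r(T)\to T$ is an isomorphism.

*Proof.* (a) Each term of the Čech complex is a finite sum of modules $L=H^0(U,A_{\mathcal Q}\otimes V)$, with $U\subset U_I$ affine and $|I|=s$. On $U$, the section $\delta_I$ spans a direct summand of $\mathcal Q^{\otimes s}$. By (2), the map $\delta_I\colon L\to\Sigma^sL$ is a split injection of $A$-modules.

Let $T$ be killed by $\mathfrak a_r$, and hence by $\delta_I$. For a morphism $f\colon T\to L[i]$ in the derived category, naturality gives
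$$\delta_I\circ f=\Sigma^s(f)\circ\delta_I=0.$$
Thus $f=0$. By dévissage and (6), $R\Gamma_r(L)=0$.

(b) By colimits, filtration and Lemma 4.2, it suffices to prove the assertion for $R\pi_*N$, where $N$ is an $A_{\mathcal Q}$-module on $Y_r$. Let $\mathfrak r\subset\pi^*A$ be the ideal generated by $\mathcal R$. It kills $N$, and it contains $\pi^*\mathfrak a_r$.

Let $M$ be a finitely generated $\pi^*A$-module and $M'$ a submodule. The Rees module $\bigoplus_n\mathfrak r^nM$ is finitely generated over $A_{\pi^*E\oplus\mathcal R}$, so it is noetherian. The usual Artin–Rees argument then gives $n_0$ with $\mathfrak r^nM\cap M'\subset\mathfrak r^{n-n_0}M'$ for $n\ge n_0$. Hence an essential extension of an $\mathfrak r$-power-torsion module is again $\mathfrak r$-power-torsion. So $N$ has an injective resolution $J^\bullet$ by $\mathfrak r$-power-torsion $\pi^*A$-modules.

Evaluation in degree $n$ has an exact left adjoint. So each $J^i(n)$ is an injective quasi-coherent sheaf, and is therefore $\pi_*$-acyclic. Since $\pi^*$ is exact, $\pi_*J^i$ is an injective $A$-module. It has rank $\le r$. Thus $\pi_*J^\bullet$ is a complex of injectives that represents $R\pi_*N$ and is fixed by $\Gamma_r$. ∎

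Put $\mathsf S_r=R\mathrm{Sat}_r$. If $J$ is injective, part (b) gives $R\Gamma_r(J/\Gamma_rJ)=0$. Hence $\mathrm{Hom}(T,J/\Gamma_rJ)$ and $\mathrm{Ext}^1(T,J/\Gamma_rJ)$ vanish for all $T$ of rank $\le r$. This means that $J/\Gamma_rJ=\mathrm{Sat}_rJ$. Applying this to injective resolutions gives a triangle
$$R\Gamma_rM\to M\to\mathsf S_rM\to.\tag{7}$$

By Proposition 5.1, each of $R\Gamma_r$ and $\mathsf S_r$ sends every $G_s(V)$ to itself or to zero. By Corollary 4.4, both functors preserve $D^b_{\rm fg}(A)$. By the same corollary and Lemma 4.1, every object of $D^b_{\rm fg}(A)$ has finite regularity. **This proves Theorem A.** ∎

We record two consequences for finitely generated modules. First, $\mathsf S_rM$ lies in the thick subcategory generated by the $G_s(V)$ with $s>r$, so $\mathsf S_{r-1}$ fixes it. Applying $\mathsf S_{r-1}$ to (7) gives a triangle
$$\mathsf S_{r-1}R\Gamma_rM\to\mathsf S_{r-1}M\to\mathsf S_rM\to.\tag{8}$$

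Second, suppose that $T$ has rank $\le r$ and that $\sigma_I(T)\le b$ for all $|I|=r$, where $b\ge0$. Proposition 4.3 gives
$$\operatorname{reg}\mathsf S_{r-1}T\le b+e_r.\tag{9}$$

## 6. Proof of Theorem B

By (8) and (9), we need to bound $\sigma_I$ on local cohomology. We first bound homology of finite degree, and then reduce to that case with an exact functor.

**Lemma 6.1.** Let $m\le n$, and let $H$ be a $\mathbf Z[\mathfrak S_n]$-module whose $\mathfrak S_m$-coinvariants vanish. If $H$ is spanned by vectors each fixed by a conjugate of $\mathfrak S_m$, then $H=0$.

*Proof.* The element $\sum_{g\in\mathfrak S_m}g$ kills $H$, because its action factors through the coinvariants. So $m!$ kills the spanning vectors, and hence kills $H$.

If $H\ne0$, then $H/pH\neq0$ for some prime $p$. So $H$ has a simple $\mathbf F_p[\mathfrak S_n]$-quotient $D$. Simple modules of symmetric groups are self-dual [Jam, Theorem 11.5]. Since $D$ has no $\mathfrak S_m$-coinvariants, it has no $\mathfrak S_m$-invariants. Thus all the spanning vectors map to zero in $D$, a contradiction. ∎

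We also need the following result [CE, Corollary F], which holds over $\mathbf Z$ and does not assume finite generation. *If $P$ is a torsion-free FI-module, and $P$ and a submodule $P'$ are both generated in degrees at most $t$, then $P/P'$ has no torsion in degrees $\ge2t$.*

**Lemma 6.2.** Let $c,h\ge0$ and $t\ge1$. Let $P$ be a complex of projective $A_{k^c}$-modules such that:

- $P_j=0$ for $j<-h$;
- $P_j$ is generated in degrees at most $t$ for $j\le c$;
- every $H_j(P)$ has finite degree.

Then $\deg H_j(P)\le(h+1)(2c+1)t$ for $j\le0$.

*Proof.* The case $c=0$ is clear. Assume $c\ge1$ and put $b=(2c+1)t$. We show by induction on $h$ that $H_j(P)(n)=0$ for $j\le0$ and $n\ge(h+1)b$.

*The case $h=0$.* Put $H=H_0(P)$. We use the notation of §4 for $k^c$ and $r=1$, so that $Y_1=\mathbf P^{c-1}$. Consider
$$P'=A_{\mathcal Q}\otimes_{A_{k^c}}P\simeq K_{\mathcal R}(\pi^*P).$$
The Koszul description shows that each $H_j(P')$ has finite degree.

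On an affine open trivializing $\mathcal Q$, the complex $P'$ consists of projective, hence torsion-free, FI-modules. There $H_j(P')$ is a torsion submodule of $\operatorname{coker}(P'_{j+1}\to P'_j)$. By the quoted result, $H_j(P')$ vanishes in degrees $\ge2t$ for $j\le c-1$.

By (4), $H^0(R\pi_*P')=H/\mathfrak a_1H$. This module has a filtration by subquotients of $R^j\pi_*H_j(P')$ for $0\le j\le c-1$. So it vanishes in degree $2t$.

Next, $(\mathfrak a_1H)(2t)$ is spanned by elements
$$(x_i\otimes x_j-x_j\otimes x_i)\,y=(1-\tau)\big((x_i\otimes x_j)\,y\big),$$
where $\tau$ transposes the two positions occupied by $x_i$ and $x_j$. Hence $H(2t)$ has no $\mathfrak S_{2t}$-coinvariants. Every shift of $P$ satisfies the same hypotheses. So $H(n)$ has no $\mathfrak S_{2t}$-coinvariants for any $n\ge2t$.

If $n\ge b$, then $H(n)$ is spanned by products of a generator with a monomial of degree at least $2ct$. Some variable occurs at least $2t$ times in that monomial, so the product is fixed by a conjugate of $\mathfrak S_{2t}$. Lemma 6.1 gives $H(n)=0$.

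*The case $h>0$.* The first case, applied to $P[h]$, shows that $H_{-h}(\Sigma^bP)=0$. So the last differential of $\Sigma^bP$ is a split surjection. Replace its source by its kernel and delete its target. The resulting complex has the same homology as $\Sigma^bP$ and satisfies the hypotheses with $h-1$. Induction finishes the proof. ∎

For $|I|=r$ and a finite set $U$, define a functor to $A_{E/E_I}$-modules by
$$\Psi_{I,U}(M)=\varinjlim_m\ A_{E/E_I}\otimes_A\Sigma^{U\sqcup[rm]}M,$$
where the transition maps are multiplication by $\delta_I$.

**Lemma 6.3.**

(a) The functor $\Psi_{I,U}$ is exact.

(b) We have $\sigma_I(M)\le b$ if and only if $\deg\Psi_{I,U}(M)\le b$ for all $U$.

(c) The functor $\Psi_{I,U}$ takes free modules generated in degrees at most $t$ to free modules generated in degrees at most $t$.

(d) If $M$ is finitely generated of rank $\le r$, then $\Psi_{I,U}(M)$ has finite degree.

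*Proof.* From the definitions,
$$\Psi_{I,U}(M)(n)=\varinjlim_m(\Delta_I^nM)(U\sqcup[rm]).$$
The functors $N\mapsto\varinjlim_mN(U\sqcup[rm])$ are exact. They all vanish on $N$ exactly when $N$ is $E_I$-torsion. This proves (b). Since $\Delta_I$ is exact modulo torsion, it also proves (a).

For (c), formula (2) writes the shifts of a free module as $A\otimes V_m$, where $V_m$ is a sum of regular representations in degrees at most $t$. The transition maps are induced by
$$V_m\to E^{\otimes r}\otimes V_m\subset V_{m+1},\qquad v\mapsto\delta_I\otimes v.$$
Since $\delta_I$ is part of a basis of $E^{\otimes r}$, these maps are split injections whose cokernels are sums of regular representations. This proves (c).

For (d), exactness lets us assume that $\mathfrak a_rM=0$. Let $j\notin I$, and expand $\delta_{I\cup\{j\}}y=0$ along one position. This shows that $x_j\,\delta_I\,y$ is a sum of terms having some $x_i$ with $i\in I$ in that position. So $x_j$ acts as zero on $\Psi_{I,U}(M)$. By (a) and (c), this module is generated in bounded degree, so it has finite degree. ∎

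*Proof of Theorem B.* Put $u_0=t+d+1$ and $u_a=(2d+2)u_{a-1}^2$. Then $(2d+2)u_c=\beta$. We show by induction that
$$\operatorname{reg}\mathsf S_{d-1-a}M\le u_a-d-1\qquad(0\le a\le c).$$
For $a=0$, this follows from Lemma 3.1(c) and from (9) with $r=d$.

Let $a\ge1$. Put $r=d-a$, $u=u_{a-1}$ and $\rho=u-d-1$. Then $\rho\ge t$, and $\operatorname{reg}\mathsf S_rM\le\rho$ by induction.

Let $C=R\Gamma_rM$, which lies in $\mathcal D_r$ by Theorem A. By (7) and Lemma 2.1, its cohomology lies in degrees $0,\dots,h$, where $h=\rho+1\le u-1$. By (7) again,
$$t_j(C)\le\max\big(t_j(M),\,t_{j+1}(\mathsf S_rM)\big)\le u\qquad(j\le a).$$

Choose a free resolution $P$ of $C$ as in Lemma 2.1, and let $|I|=r$. By Lemma 6.3, the complex $\Psi_{I,U}(P)$ satisfies the hypotheses of Lemma 6.2, with $a$ variables and generator bound $u$. Therefore
$$\sigma_I(H^iC)\le(h+1)(2a+1)u\le(2d+1)u^2$$
for all $i$. Since $C$ is built from the objects $H^i(C)[-i]$ with $0\le i\le h$, inequality (9) gives
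$$\operatorname{reg}\mathsf S_{r-1}C\le(2d+1)u^2+e_r+h.$$
As $u\ge d+1\ge2$, we have
$$e_r+h+d+1\le\tfrac14(u-1)^2+u+1\le u^2.$$
So $\operatorname{reg}\mathsf S_{r-1}C\le u_a-d-1$, and triangle (8) completes the induction.

The vanishing statement follows from Lemma 2.1 and (7). ∎

## 7. Proof of Theorem C

We may assume that $M\ne0$ and that $t=\max_{i\le d}t_i(M)$ is finite. For a finite-dimensional $\mathbf Q$-vector space $V$, put
$$M\{V\}=\bigoplus_nM(n)\otimes_{\mathbf Q[\mathfrak S_n]}V^{\otimes n}.$$
This is an exact tensor functor. It takes $A$ to $\mathrm{Sym}_k(E\otimes V)$, and $K_E(M)$ to the ordinary Koszul complex of $M\{V\}$.

Write $V=\mathbf Q\oplus V'$, and grade by the weight of the torus that scales the first summand. By Lemma 2.1, $M$ has a free resolution $P$ with $P_0,\dots,P_d$ generated in degrees at most $t$. Then $P\{V\}$ is a free resolution of $M\{V\}$ over the subring
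$$\mathrm{Sym}_k(E\otimes\mathbf Q)=k[x_1,\dots,x_d],$$
and its terms of index at most $d$ are generated in weights at most $t$.

The Koszul complex of $M\{V\}$ on these $d$ variables has length $d$. So all its homology has weight at most $t$. The remaining variables $E\otimes V'$ have weight zero, so all homology of the full Koszul complex also has weight at most $t$. Taking $\dim V$ large, we conclude that every partition $\lambda$ occurring in any $\mathrm{Tor}_i(M)$ has $\lambda_1\le t$.

Suppose that $\lambda$ occurs in $\mathrm{Tor}_i(M)(n)$. It then occurs in the $i$-th term of $K_E(M)$. By the Littlewood–Richardson rule, $\lambda$ contains a partition $\mu$ occurring in $M(n-i)$. Thus $\mu_1\le t$.

By Pieri's rule, $\mu$ is obtained by adding $d$ horizontal strips to a partition $\nu$ with $|\nu|\le t_0(M)$. Hence $\mu_{d+j}\le\nu_j$ for all $j$, and
$$n-i=|\mu|\le d\mu_1+|\nu|\le dt+t_0(M).\qquad∎$$

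## 8. Proof of Theorem D

**Part 1.** If $\mathfrak a_r^n\subset\mathfrak a\subset\mathfrak a_r$, then $\Gamma_{\mathfrak a}=\Gamma_r$ and Theorem A applies.

Conversely, suppose that $R^1\Gamma_{\mathfrak a}$ preserves finite generation. The elements of $\mathfrak a(n)$ give sections of $\mathcal Q^{\otimes n}$ on $Y_s$. Let $Z_s\subset Y_s$ be their common zero locus, taken over all $n$.

We claim that $Z_s$ is empty or all of $Y_s$. Otherwise, choose an integral closed curve $X\subset Y_s$ that meets $Z_s$ and is not contained in it. Put
$$M=H^0(X,A_{\mathcal Q}|_X)\ \subset\ M'=H^0(X\setminus Z_s,A_{\mathcal Q}|_X).$$
The module $M$ is finitely generated. We have $\Gamma_{\mathfrak a}M'=0$, since some element of $\mathfrak a$ is nonzero at the generic point of $X$. Powers of $\mathfrak a$ clear poles along $Z_s$, so $\Gamma_{\mathfrak a}(M'/M)=M'/M$. Hence $M'/M$ embeds in $R^1\Gamma_{\mathfrak a}M$.

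But $X\setminus Z_s$ is an affine curve, so $(M'/M)(0)$ is infinite-dimensional. This contradicts finite generation and proves the claim.

Since $\mathfrak a$ is proper, $Z_0=Y_0$. Let $r$ be maximal with $Z_r=Y_r$. As $Y_r$ is reduced, (4) gives $\mathfrak a\subset\mathfrak a_r$.

For $s>r$ we have $Z_s=\emptyset$. Lemma 3.2 with $g=0$ then shows that $A_{\mathcal Q}/\mathfrak aA_{\mathcal Q}$ is $\mathcal Q$-torsion on $Y_s$. Apply Lemma 4.2 to $T=A/(\mathfrak a+\mathfrak a_s)$. The modules $N_i$ are killed by $\mathfrak a$, so they are $\mathcal Q$-torsion. By (5), $T$ has rank $\le s-1$.

Thus a power of $\mathfrak a_{s-1}$ lies in $\mathfrak a+\mathfrak a_s$ for every $s>r$. Descending from $\mathfrak a_d=0$, we find that a power of $\mathfrak a_r$ lies in $\mathfrak a$.

**Part 2.** For $d=1$, use the modules $A/\mathfrak a_0^m$. For $d\ge2$, let $m\ge d$. Place $\mathcal O(-m)$ in degree zero on $Y_1=\mathbf P^{d-1}$, and put
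$$C=G_1(\mathcal O(-m))[d-1].$$
Lemma 4.1 gives $t_i(C)\le i$ for all $i$. The only nonzero homology modules of $C$ are $M=H_0(C)$ and $N=H_{d-1}(C)$, with
$$M(n)=H^{d-1}(\mathcal O(n-m)),\qquad N(n)=H^0(\mathcal O(n-m)).$$
The triangle $N[d-1]\to C\to M\to$ gives exact sequences
$$\mathrm{Tor}_i(C)\to\mathrm{Tor}_i(M)\to\mathrm{Tor}_{i-d}(N)\to\mathrm{Tor}_{i-1}(C).$$
So $t_i(M)\le i$ for $i<d$. On the other hand, $\mathrm{Tor}_0(N)(m)\ne0$ and $\mathrm{Tor}_{d-1}(C)(m)=0$. Thus $t_d(M)\ge m$, and $\operatorname{reg}M\ge m-d$ is unbounded.

**Part 3.** By Lemma 2.1, the same complex $C$ has a free resolution $P$ in nonnegative homological degrees, with each $P_i$ finitely generated in degrees at most $i$. Put $Z=\operatorname{coker}(P_{d+1}\to P_d)$. Since $H_i(C)=0$ for $i\ge d$, the terms $P_i$ with $i\ge d$ resolve $Z$. Hence $\operatorname{reg}Z\le d$.

There is a triangle $P_{<d}\to C\to Z[d]\to$. Finitely generated free modules have the form $G_d(V)$, and $d>1$. So Proposition 5.1 shows that $R\Gamma_1$ kills $P_{<d}$ and fixes $C$. Therefore $R^d\Gamma_1(Z)\cong M$, whose regularity is at least $m-d$. ∎
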